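\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfa{{\mathbf a}} \def\bfb{{\mathbf b}}
\def\bfx{{\mathbf x}} \def\bfy{{\mathbf y}} \def\bfz{{\mathbf z}}
\def\bfalp{{\boldsymbol \alpha}} \def\bfbet{{\boldsymbol \beta}}
\def\bftet{{\boldsymbol \theta}}
\def\dbN{{\mathbb N}} \def\dbQ{{\mathbb Q}} \def\dbR{{\mathbb R}}
\def\dbT{{\mathbb T}} \def\dbZ{{\mathbb Z}}
\def\calC{{\mathscr C}}
\def\grJ{{\mathfrak J}} \def\grS{{\mathfrak S}}
\def\grM{{\mathfrak M}} \def\grm{{\mathfrak m}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Rational lines via short shifts]{Rational lines on diagonal hypersurfaces via short shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11D45, 11D72, 11P55}
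\keywords{Hardy-Littlewood method, rational lines, subconvexity}

\begin{abstract}
We give a short proof of Wooley's asymptotic formula for the number of integral lines through a given point of an affine diagonal hypersurface of degree $k$ in $s\ge k(k+1)$ variables. Short shifts trap the counting function between two asymptotically equal counts in $s+1$ variables, and these are evaluated by the circle method in its most basic form. The argument also gives a sharper error term.
\end{abstract}
\maketitle

\section{Introduction}
The circle method has been used to count rational lines on hypersurfaces by Parsell \cite{Par2000} and Brandes \cite{Bra2014}, and lately by Parsell and Yeon \cite{PY2026}. As a rule, the method needs the number of variables to be more than twice the sum of the degrees of the equations at hand. For lines through a fixed point of an affine diagonal hypersurface, Wooley \cite{Woo2023} obtained an asymptotic formula even when these two numbers are equal. He did so by proving a minor arc estimate stronger than square-root cancellation. We show here that an elementary counting inequality, applied before any arcs are introduced, removes the need for such an estimate.

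Fix integers $k\ge 2$ and $s\ge 1$, together with non-zero integers $c_1,\ldots ,c_s$, $y_1,\ldots ,y_s$ and $n$ for which
\begin{equation}\label{1.1}
c_1y_1^k+\ldots +c_sy_s^k=n.
\end{equation}
Put $K=k(k+1)/2$ and
\[
\Phi_j(\bfz)=\sum_{i=1}^sc_iy_i^{k-j}z_i^j\quad (1\le j\le k).
\]
The equation $\sum_ic_i(y_i+tz_i)^k=n$ is an identity in $t$ precisely when
\begin{equation}\label{1.2}
\Phi_j(\bfz)=0\quad (1\le j\le k).
\end{equation}
Let $N(B)=N_{s,k}(B;\bfy)$ count the solutions $\bfz\in \dbZ^s\cap [-B,B]^s$ of \eqref{1.2}, and let $M(q)$ count the solutions in $(\dbZ/q\dbZ)^s$. Let $M_\infty(\eta)$ be the measure of the set of $\bfz\in [-1,1]^s$ with $|\Phi_j(\bfz)|<\eta$ for every $j$. The local densities of the problem are
\begin{equation}\label{1.3}
\sigma_\infty=\lim_{\eta\to 0+}(2\eta)^{-k}M_\infty(\eta)\quad \text{and}\quad
\sigma_p=\lim_{h\to \infty}p^{h(k-s)}M(p^h).
\end{equation}

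\begin{theorem}\label{theorem1.1}
Suppose that $k\ge 2$ and $s\ge k(k+1)$, and that $c_i$, $y_i$ and $n$ are non-zero integers subject to \eqref{1.1}. Then the limits \eqref{1.3} exist, the product $\calC=\sigma_\infty\prod_p\sigma_p$ is absolutely convergent, and
\[
N_{s,k}(B;\bfy)=\calC B^{s-K}+O\bigl( B^{s-K-1/(10k^2)}\bigr) .
\]
If \eqref{1.2} has a non-singular solution over $\dbR$ and over each field $\dbQ_p$, then $\calC>0$.
\end{theorem}

This contains \cite[Theorem 1.1]{Woo2023}. That theorem is stated for $k\ge 3$ with the error term $o(B^{s-K})$, and its proof gives the exponent $1/(8k^3)$ in place of $1/(10k^2)$. It also has a hypothesis on the signs of the $c_i$, which we shall not need.

In our approach, Wooley's subconvex minor arc estimates are consequences of the asymptotic formula. To state them, let $X$ be large, and write $e(z)=e^{2\pi iz}$ and $\dbT=\dbR/\dbZ$. For $1\le Z\le X^{1/4}$, let $\grM(Z)$ be the set of $\bfalp\in \dbT^k$ of the form
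\begin{equation}\label{1.4}
\alpha_j=a_j/q+\theta_jX^{-j}\quad (1\le j\le k),
\end{equation}
where $1\le a_j\le q\le Z$, $(q,a_1,\ldots ,a_k)=1$ and $|\theta_j|\le Z$. Two of the points $\bfa/q$ are at least $Z^{-2}$ apart in some coordinate, so this representation is unique. Let $\grm(Z)$ be the complement of $\grM(Z)$. The following is \cite[Theorem 1.2]{Woo2023}.

\begin{theorem}\label{theorem1.2}
Let $k\ge 3$, let $c_1,\ldots ,c_s$ be non-zero integers with non-zero sum, and put
\[
F(\bfalp)=\prod_{i=1}^s\sum_{|x|\le X}e\bigl( c_i(\alpha_1x+\ldots +\alpha_kx^k)\bigr) .
\]
Then, with $L=X^{1/(8k^2)}$, one has
\begin{align}
\int_{\dbT^k}F(\bfalp)\d\bfalp &\ll X^{(s-1)/2+\eps}&&(1\le s<2K),\label{1.5}\\
\int_{\grm(L)}F(\bfalp)\d\bfalp &\ll X^{s-K-1/(8k^3)+\eps}&&(s\ge 2K).\label{1.6}
\end{align}
\end{theorem}

The starting point of our proof is due to Wooley. Because $n\ne 0$, the shift $\bfz\mapsto \bfz+t\bfy$ turns \eqref{1.2} into a system of the same type in which $t$ is an extra variable. Averaging over shifts of size about $B$ bounds $N(B)$ from above, at the cost of a constant factor (see \cite[equation (1.12)]{Woo2023}). To reach an asymptotic formula, Wooley performs the shift inside an integral in which $\alpha_k$ alone is restricted to minor arcs, adapting \cite{Woo2012b}. This leads to a dissection into four sets. One of the two intermediate sets calls for a mean value estimate of degree $k-1$, and the other for a pruning argument. Related uses of shifts may be found in \cite{BH2022, PY2026, Woo2022}.

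Our observation is that the constant factor disappears when the shifts have size $o(B)$. One then has a matching lower bound, just as when a monotone function is recovered from its short averages. It therefore suffices to count solutions in $s+1>2K$ variables, and for this a single dissection into major and minor arcs is enough, on the standard pattern of \cite[Chapter 7]{Vau1997} and \cite[\S9]{Woo2012a}. The extra variable helps on the major arcs too, for Hua's classical estimate now makes the singular series converge. Thus the convergence theorems of Arkhipov, Chubarikov and Karatsuba used in \cite[\S5]{Woo2023} are not required. We quote four estimates, each of which is also quoted in \cite{Woo2023}: Vinogradov's mean value theorem \eqref{3.3}, one estimate of Weyl type \eqref{3.4}, and the two textbook bounds \eqref{4.1}.

The counting inequality is proved in \S2. We treat the minor arcs for the enlarged system in \S3 and its major arcs in \S4, and we deduce both theorems in \S5.

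A statement involving $\eps$ is claimed for all $\eps>0$. Implicit constants, and the meaning of the word ``large'', may depend on $\eps$, $k$, $s$ and the integers $c_i$ and $y_i$. We write $|\bfx|=\max_i|x_i|$, and we abbreviate the greatest common divisor $(q,a_1,\ldots ,a_k)$ to $(q,\bfa)$.

\section{An averaged counting function}
When $H\in \dbN$, let $R(X,H)$ be the number of integral solutions $(t,\bfx)$ of
\begin{equation}\label{2.1}
\Phi_j(\bfx)=nt^j\quad (1\le j\le k)
\end{equation}
with $1\le t\le H$ and $|\bfx|\le X$. Put $Y=|\bfy|$. In this section $s$ is unrestricted.

\begin{lemma}\label{lemma2.1}
When $B\ge YH$, one has
\begin{equation}\label{2.2}
R(B-YH,H)\le HN(B)\le R(B+YH,H).
\end{equation}
Also, for each $q\in \dbN$, the system \eqref{2.1} has exactly $qM(q)$ solutions modulo $q$.
\end{lemma}

\begin{proof}
By the binomial theorem and \eqref{1.1},
\[
\Phi_j(\bfz+t\bfy)-nt^j=\Phi_j(\bfz)+\sum_{l=1}^{j-1}\binom{j}{l}t^{j-l}\Phi_l(\bfz)\quad (1\le j\le k).
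\]
These relations are triangular with unit diagonal. Hence, for each fixed $t$, the map $\bfz\mapsto \bfx=\bfz+t\bfy$ is a bijection from the solutions of \eqref{1.2} to those of \eqref{2.1}, both over $\dbZ$ and over $\dbZ/q\dbZ$. Summing over $t$ modulo $q$ gives the second assertion. When $1\le t\le H$, we have $|\bfx-\bfz|\le YH$. So $|\bfx|\le B-YH$ implies $|\bfz|\le B$, which in turn implies $|\bfx|\le B+YH$. Summing over these $t$ gives \eqref{2.2}.
\end{proof}

\section{A minor arc estimate}
In this section and the next we assume that $s\ge 2K$, and we evaluate $R(X,H)$ for large $X$ with the parameters
\begin{equation}\label{3.1}
\tau=1/(9k^2),\qquad \tfrac{1}{2}X^{1-\tau}\le H\le 2X^{1-\tau},\qquad Q=X^{1/(4k)}.
\end{equation}
Set $c_0=-n$ and $y_0=1$, and write
\[
\psi_i(u;\bfalp)=c_i\sum_{j=1}^ky_i^{k-j}\alpha_ju^j\quad (0\le i\le s).
\]
Our generating functions are
\[
g(\bfalp)=\sum_{1\le t\le H}e(\psi_0(t;\bfalp)),\qquad
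f_i(\bfalp)=\sum_{|x|\le X}e(\psi_i(x;\bfalp))\quad (1\le i\le s),
\]
and $F=f_1\cdots f_s$. Orthogonality gives
\begin{equation}\label{3.2}
R(X,H)=\int_{\dbT^k}g(\bfalp)F(\bfalp)\d\bfalp .
\end{equation}

We need two known facts about the sum
\[
W(\bfalp;P)=\sum_{1\le x\le P}e(\alpha_1x+\ldots +\alpha_kx^k).
\]
The first is the sharp form of Vinogradov's mean value theorem \cite{BDG2016, Woo2016, Woo2019},
\begin{equation}\label{3.3}
\int_{\dbT^k}|W(\bfalp;P)|^{2K}\d\bfalp \ll P^{K+\eps}.
\end{equation}
The second is \cite[Theorem 1.6]{Woo2012a}. Let $\tau^{-1}>4k(k-1)$ and $\delta>k\tau$, and let $P$ be large in terms of $k$, $\tau$ and $\delta$. If $|W(\bfalp;P)|\ge P^{1-\tau}$, then there are integers $r,b_1,\ldots ,b_k$ with
\begin{equation}\label{3.4}
1\le r\le P^{\delta}\quad \text{and}\quad |r\alpha_j-b_j|\le P^{\delta-j}\quad (1\le j\le k).
\end{equation}
We use this with $\tau$ as in \eqref{3.1} and $\delta=1/(8k)$.

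\begin{lemma}\label{lemma3.1}
One has
\[
\int_{\grm(Q)}|g(\bfalp)F(\bfalp)|\d\bfalp \ll HX^{s-K-1/(10k^2)}.
\]
\end{lemma}

\begin{proof}
We have $f_i(\bfalp)=1+W(\bfbet^+;X)+W(\bfbet^-;X)$, where $\beta_j^\pm=(\pm 1)^jc_iy_i^{k-j}\alpha_j$. Multiplication by a non-zero integer preserves measure on $\dbT$, so \eqref{3.3} shows that $\int_{\dbT^k}|f_i|^{2K}\d\bfalp\ll X^{K+\eps}$. Apply H\"older's inequality to $2K$ of the factors of $F$, and estimate the others trivially. This gives
\begin{equation}\label{3.5}
\int_{\dbT^k}|F(\bfalp)|\d\bfalp \ll X^{s-K+\eps}.
\end{equation}

Now suppose that $|g(\bfalp)|\ge H^{1-\tau}$. Since $g(\bfalp)=W(-n\bfalp;H)$ and $n\ne 0$, we obtain from \eqref{3.4} a rational point $-\bfb/(rn)$ close to $\bfalp$. Written in lowest terms as $\bfa/q$, it satisfies
\[
q\le r|n|\ll X^{\delta}\quad \text{and}\quad
|\alpha_j-a_j/q|\le H^{\delta-j}\ll X^{\delta+k\tau-j}\quad (1\le j\le k).
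\]
As $\delta+k\tau=1/(8k)+1/(9k)<1/(4k)$, it follows that $\bfalp\in \grM(Q)$. Thus on $\grm(Q)$ we have $|g(\bfalp)|<H^{1-\tau}\ll HX^{-\tau(1-\tau)}$. Since $\tau(1-\tau)>1/(10k^2)$, the lemma follows from \eqref{3.5}.
\end{proof}

\section{The contribution of the major arcs}
Define
\[
S_i(q,\bfa)=q^{-1}\sum_{r=1}^qe(\psi_i(r;\bfa/q))\quad \text{and}\quad
v_i(\bftet)=\int_{-1}^1e(\psi_i(u;\bftet))\d u,
\]
and then put
\[
A(q)=\sum_{\substack{\bfa\bmod q\\ (q,\bfa)=1}}\prod_{i=0}^sS_i(q,\bfa)\quad \text{and}\quad
V(\bftet)=\prod_{i=1}^sv_i(\bftet).
\]
The index $i=0$ occurs in $A(q)$ but not in $V(\bftet)$. The singular series and singular integral are
\[
\grS=\sum_{q=1}^\infty A(q)\quad \text{and}\quad \grJ=\int_{\dbR^k}V(\bftet)\d\bftet .
\]

According to \cite[Theorems 7.1 and 7.3]{Vau1997}, when $(q,\bfb)=1$ and $\bftet\in \dbR^k$ one has
\begin{equation}\label{4.1}
W(\bfb/q;q)\ll q^{1-1/k+\eps},\qquad
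\int_0^1e(\theta_1u+\ldots +\theta_ku^k)\d u\ll (1+|\bftet|)^{-1/k}.
\end{equation}
If $(q,\bfa)=1$, then the greatest common divisor of $q$ and the coefficients of $\psi_i(u;\bfa)$ divides $c_iy_i^{k-1}$. On cancelling this bounded factor we get $S_i(q,\bfa)\ll q^{\eps-1/k}$. The second bound in \eqref{4.1} gives $v_i(\bftet)\ll (1+|\bftet|)^{-1/k}$. Since $s\ge k(k+1)$, we conclude that
\begin{equation}\label{4.2}
A(q)\ll q^{k-(s+1)/k+\eps}\le q^{-1-1/k+\eps}\quad \text{and}\quad
V(\bftet)\ll (1+|\bftet|)^{-k-1}.
\end{equation}
Hence $\grS$ and $\grJ$ converge absolutely, and for $Z\ge 1$ we have
\begin{equation}\label{4.3}
\sum_{q\le Z}A(q)=\grS+O(Z^{\eps-1/k}),\qquad
\int_{|\bftet|\le Z}V(\bftet)\d\bftet =\grJ+O(Z^{-1}).
\end{equation}

\begin{lemma}\label{lemma4.1}
One has
\[
\int_{\grM(Q)}g(\bfalp)F(\bfalp)\d\bfalp =HX^{s-K}\bigl( \grS\grJ+O(X^{\eps-\tau})\bigr) .
\]
\end{lemma}

\begin{proof}
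Write $\bfalp$ in the form \eqref{1.4}, so that $\psi_i(x;\bfalp)=\psi_i(x;\bfa/q)+\psi_i(x/X;\bftet)$. The function $e(\psi_i(x/X;\bftet))$ has total variation $O(|\bftet|)$ on $[-X,X]$. On any subinterval, therefore, its sum over a residue class modulo $q$ differs from $q^{-1}$ times its integral by $O(1+|\bftet|)$. Summing over the classes, we find that
\begin{align}
f_i(\bfalp)&=XS_i(q,\bfa)v_i(\bftet)+O(q(1+|\bftet|)),\label{4.4}\\
g(\bfalp)&=HS_0(q,\bfa)w(\bftet)+O(q(1+|\bftet|)),\notag
\end{align}
where
\[
w(\bftet)=\int_0^1e(\psi_0(uH/X;\bftet))\d u=1+O(X^{-\tau}|\bftet|).
\]
On $\grM(Q)$, replacing all $s+1$ factors of $gF$ by their main terms causes an error $O(Q^2X^s)$. This set has measure $O(Q^{2k+1}X^{-K})$, and ${\rm d}\bfalp=X^{-K}\d\bftet$. Thus
\[
\int_{\grM(Q)}gF\d\bfalp =HX^{s-K}\biggl( \sum_{q\le Q}A(q)\int_{|\bftet|\le Q}w(\bftet)V(\bftet)\d\bftet
+O(Q^{2k+3}H^{-1})\biggr) .
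\]
Here $Q^{2k+3}\le X^{7/8}$ and $\tau\le 1/36$, so that $Q^{2k+3}H^{-1}\ll X^{-\tau}$. By \eqref{4.2}, replacing $w(\bftet)$ by $1$ alters the last integral by
\[
\ll X^{-\tau}\int_{|\bftet|\le Q}(1+|\bftet|)^{-k}\d\bftet \ll X^{-\tau}\log X.
\]
Since $Q^{-1/k}\le X^{-\tau}$, the lemma now follows from \eqref{4.3}.
\end{proof}

It remains to identify the constant $\grS\grJ$ in terms of the original system \eqref{1.2}.

\begin{lemma}\label{lemma4.2}
The limits \eqref{1.3} exist. One has $\grJ=\sigma_\infty$ and $\grS=\prod_p\sigma_p$, the product being absolutely convergent. If \eqref{1.2} has a non-singular solution over $\dbR$ and over each $\dbQ_p$, then $\grS\grJ>0$.
\end{lemma}

\begin{proof}
By orthogonality, the number of solutions of \eqref{2.1} modulo $q$ is
\[
q^{s+1-k}\sum_{\bfa\bmod q}\prod_{i=0}^sS_i(q,\bfa)=q^{s+1-k}\sum_{d\mid q}A(d).
\]
The second assertion of Lemma \ref{lemma2.1} therefore yields
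\begin{equation}\label{4.5}
\sum_{d\mid q}A(d)=q^{k-s}M(q).
\end{equation}
The right hand side is multiplicative by the Chinese remainder theorem, and hence so is $A$ by M\"obius inversion. Taking $q=p^h$ shows that $\sigma_p$ exists and equals $\sum_{h\ge 0}A(p^h)$. Thus $\prod_p\sigma_p$ is the Euler product of the absolutely convergent series $\grS$.

Next, let $\mu$ be the image of Lebesgue measure on $[-1,1]^s$ under $(\Phi_1,\ldots ,\Phi_k)$. Its Fourier transform is the integrable function $V$. By Fourier inversion, $\mu$ has a continuous density whose value at the origin is $\grJ$. The mean of this density over $(-\eta,\eta)^k$ is $(2\eta)^{-k}M_\infty(\eta)$, so $\sigma_\infty$ exists and equals $\grJ$.

Finally, take a non-singular solution of \eqref{1.2} over $\dbR$ or $\dbQ_p$. As the $\Phi_j$ are homogeneous, we may scale it so that every coordinate has absolute value less than $1$. After relabelling, the map
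\[
\bfz\mapsto (\Phi_1(\bfz),\ldots ,\Phi_k(\bfz),z_{k+1},\ldots ,z_s)
\]
has non-zero Jacobian at this point. By the real or $p$-adic inverse function theorem, it maps a small neighbourhood of the point bijectively onto an open box, changing measures by a bounded factor. For small $\eta$, the points of the unit ball with $\max_j|\Phi_j(\bfz)|<\eta$ thus form a set of measure $\gg \eta^k$, where the constant may depend on the field. In the real case this says that $M_\infty(\eta)\gg \eta^k$. In the $p$-adic case, with $\eta=p^{1-h}$, it says that $p^{-hs}M(p^h)\gg_p p^{-hk}$. So all the local densities are positive, and by absolute convergence so is their product.
\end{proof}

\section{The deduction of Theorems \ref{theorem1.1} and \ref{theorem1.2}}
We now insert the asymptotic formula for $R(X,H)$ into both sides of \eqref{2.2}.

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
The assertions about $\calC$ are contained in Lemma \ref{lemma4.2}, which also shows that $\calC=\grS\grJ$. By \eqref{3.2} and Lemmata \ref{lemma3.1} and \ref{lemma4.1}, whenever \eqref{3.1} holds we have
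\[
H^{-1}R(X,H)=X^{s-K}\bigl( \calC+O(X^{-1/(10k^2)})\bigr) .
\]
Let $B$ be large, and take $H=\lfloor B^{1-\tau}\rfloor$ and $X=B\pm YH$. For either sign \eqref{3.1} holds, and $X^{s-K}=B^{s-K}(1+O(B^{-\tau}))$. The upper and lower bounds for $N(B)$ given by \eqref{2.2} are therefore both $B^{s-K}(\calC+O(B^{-1/(10k^2)}))$, as required.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
Take $y_1=\ldots =y_s=1$ and $n=c_1+\ldots +c_s$. Our two definitions of $F$ then agree, and $\int_{\dbT^k}F\d\bfalp=N(X)$.

For \eqref{1.5} we follow the sketch in \cite[\S1]{Woo2023}. With $H=\lfloor X\rfloor$, Lemma \ref{lemma2.1} gives $N(X)\le H^{-1}R(2X,H)$. As in \eqref{3.2}, the count $R(2X,H)$ is the integral of a product of $s+1\le 2K$ exponential sums. By \eqref{3.3}, each has $L^{2K}$-norm $O(X^{1/2+\eps})$, and so \eqref{1.5} follows from H\"older's inequality.

Now let $s\ge 2K$, and define $A'(q)$ like $A(q)$ but without the factor $S_0(q,\bfa)$. Orthogonality gives $\sum_{d\mid q}A'(d)=q^{k-s}M(q)$, and comparison with \eqref{4.5} shows that $A'=A$. Multiply the approximations \eqref{4.4}, integrate over $\grM(L)$ and use \eqref{4.3}. The result is
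\begin{align*}
\int_{\grM(L)}F\d\bfalp &=X^{s-K}\biggl( \sum_{q\le L}A(q)\int_{|\bftet|\le L}V(\bftet)\d\bftet
+O(L^{2k+3}X^{-1})\biggr) \\
&=X^{s-K}\bigl( \calC+O(X^{\eps-1/(8k^3)})\bigr) .
\end{align*}
Subtracting this from the formula for $N(X)$ in Theorem \ref{theorem1.1}, and noting that $10k^2\le 8k^3$, we obtain \eqref{1.6}.
\end{proof}

\end{document}
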